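\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{A short proof of existence and asymptotic behaviour for the very fast
diffusion equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $n\ge 3$, $0<m\le (n-2)/n$ and $p>(1-m)n/2$. We give a short proof of the
theorems of S.Y.~Hsu on the equation $u_t=\frac{n-1}{m}\Delta u^m$ in $\R^n$
with initial value $0\le u_0\in L^p_{loc}(\R^n)$. If
$R^{-n+\frac{2}{1-m}}\int_{|x|<R}u_0\,dx$ is unbounded, there is a unique global
positive classical solution. If $u_0$ behaves like $A|x|^{-q}$ at infinity, with
$A>0$ and $q<n/p$, the rescaled solution tends to a self-similar profile as
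$t\to\infty$. One weighted $L^1$ inequality gives uniqueness, stability and the
Aronson--B\'enilan inequality. The local upper and lower bounds then both follow
from the mean value formula for the Laplacian.
\end{abstract}

\section{Introduction}

We consider the equation
\begin{equation}\label{eqn}
u_t=\frac{n-1}{m}\Delta u^m
\end{equation}
in $\R^n$, $n\ge3$. It is the porous medium equation for $m>1$ and the fast
diffusion equation for $0<m<1$. Its theory and its physical origins are described
in the books \cite{DK}, \cite{V}. It also has a geometric meaning. For
$m=(n-2)/(n+2)$, the metric $g_{ij}=u^{4/(n+2)}\delta_{ij}$ moves by the Yamabe
flow exactly when $u$ satisfies \eqref{eqn} (see \cite{PS}).

For the Cauchy problem
\begin{equation}\label{IVP}
\left\{\begin{aligned}
&u_t=\frac{n-1}{m}\Delta u^m,\quad u>0,&&\mbox{in }\R^n\times(0,T),\\
&u(x,0)=u_0(x)&&\mbox{in }\R^n,
\end{aligned}\right.
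\end{equation}
the exponent $(n-2)/n$ is a threshold. When $(n-2)/n<m<1$, the work of
M.A.~Herrero and M.~Pierre \cite{HP} provides a global solution for every
nontrivial $0\le u_0\in L^1_{loc}(\R^n)$. Below the threshold a weak solution may
remain unbounded, or vanish identically in finite time \cite{V}. S.Y.~Hsu
\cite{Hs} showed that for $0<m\le(n-2)/n$ neither happens if $u_0$ has enough
mass in large balls and lies in $L^p_{loc}(\R^n)$ for a real number
\begin{equation}\label{p-cond}
p>\max(1,(1-m)n/2).
\end{equation}
The same paper determines the large time behaviour when $u_0$ is asymptotic to a
power of $|x|$.

The proof in \cite{Hs} rests on two substantial estimates. The first is a local
$L^p$--$L^\infty$ bound, obtained by adapting an iteration of K.M.~Hui \cite{Hu}
(see also \cite{BV1}). The second is the lower bound of M.~Bonforte and
J.L.~V\'azquez \cite{BV1}, which comes from Aleksandrov reflection and involves
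the extinction time of an auxiliary Dirichlet problem. The construction also uses
solutions with infinite boundary values, and uniqueness is quoted from \cite{HP}.
In this paper we prove the following results without any of these tools.

\begin{thm}\label{thm-finite}
Let $n\ge3$, $0<m\le(n-2)/n$, and assume \eqref{p-cond}. There is a constant
$C_1>0$, depending only on $n$ and $m$, with the following property. If $T>0$ and
$0\le u_0\in L^p_{loc}(\R^n)$ satisfy
\begin{equation}\label{mass-cond}
\sup_{R>0}\frac{1}{R^{n-\frac{2}{1-m}}}\int_{|x|<R}u_0\,dx\ge C_1T^{\frac1{1-m}},
\end{equation}
then \eqref{IVP} has exactly one solution $u$. It belongs to
$C^\infty(\R^n\times(0,T))$ and satisfies
\begin{equation}\label{AB}
u_t\le\frac{u}{(1-m)t}.
\end{equation}
\end{thm}

\begin{thm}\label{thm-global}
Let $n$, $m$, $p$ be as in Theorem~\ref{thm-finite} and let
$0\le u_0\in L^p_{loc}(\R^n)$. If the supremum in \eqref{mass-cond} is infinite,
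then \eqref{IVP} with $T=\infty$ has exactly one solution. It is smooth and
satisfies \eqref{AB} in $\R^n\times(0,\infty)$.
\end{thm}

\begin{thm}\label{thm-asymp}
Let $n$, $m$, $p$ be as in Theorem~\ref{thm-finite}, let $A>0$ and $q<n/p$, and
put
\begin{equation}\label{alpha-beta}
\beta=\frac{1}{2-q(1-m)},\qquad\alpha=q\beta.
\end{equation}
Suppose that $0\le u_0=\overline u_0+\phi$, where
$0\le\overline u_0\in L^p_{loc}(\R^n)$, $\phi\in L^p(\R^n)$, and
$|x|^q\overline u_0(x)\to A$ as $|x|\to\infty$. Then \eqref{IVP} has unique
global solutions $u$ and $\psi$ with initial values $u_0$ and $A|x|^{-q}$
respectively. The solution $\psi$ is radially symmetric and self-similar, and
\[
v(x,t):=t^\alpha u(t^\beta x,t)\to\psi(x,1)\quad\mbox{as }t\to\infty,
\]
uniformly for $x$ in compact subsets of $\R^n$.
\end{thm}

\begin{cor}\label{cor-Yamabe}
Let $n\ge3$, $m=(n-2)/(n+2)$, and let $u_0$ be as in Theorem~\ref{thm-asymp}. If
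$g_{ij}=u^{4/(n+2)}\delta_{ij}$, $t>0$, is a Yamabe flow on $\R^n$ and $u$ has
initial value $u_0$, then $t^\alpha u(t^\beta x,t)\to\psi(x,1)$ locally uniformly
as $t\to\infty$.
\end{cor}

These statements contain Theorems 1.1--1.3 and Corollary 1.4 of \cite{Hs}, and are
slightly more general. In \cite{Hs} the supremum in \eqref{mass-cond} is a lower
limit as $R\to\infty$, and the asymptotic result also requires $m<(n-2)/n$ and
$\phi\in L^1(\R^n)$. As noted there, the Barenblatt solutions for $m<(n-2)/n$
vanish in finite time and show that the power of $T$ in \eqref{mass-cond} is the
right one. (The class $C^\infty(\R^n\times(0,\infty))$ in Theorem 1.1 of
\cite{Hs} is accordingly to be read as $C^\infty(\R^n\times(0,T))$.)

The ideas that we use have the following sources. Lemma~\ref{lem-L1} is proved by
the method of Lemma 3.1 of \cite{HP}, and its first inequality is taken from
there. In the second we insert a superharmonic weight, as K.M.~Hui and S.~Kim
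\cite{HK} did for a weighted $L^1$ contraction. The error term then tends to
zero, so the separate subharmonicity argument used for uniqueness in \cite{HP}
and \cite{BPQ} is not needed. The derivation of \eqref{AB} by scaling is due to
P.~B\'enilan and M.G.~Crandall \cite{BC}. The pointwise inequality in the proof
of Lemma~\ref{lem-upper} is a local version of the Green function estimates of
\cite{BV2} for $m>1$ and of M.~Bonforte, P.~Ibarrondo and M.~Ispizua \cite{BII}
for $m<1$. We apply it finitely many times, as in the usual elliptic bootstrap.
It is known that \eqref{AB} makes $u^m(\cdot,t)$ an elliptic supersolution, and
hence positive unless it vanishes identically; see Section 4 of R.G.~Iagar and
Ph.~Lauren\c{c}ot \cite{IL}. Lemma~\ref{lem-lower} is a quantitative form of this
remark. The rescaling in section three is the one in \cite{Hs}. Our contribution
is to put these ideas in a form in which they give the whole result in a few
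pages.

The paper is organized as follows. Section two contains the estimates, a
convergence theorem, and the proofs of Theorems~\ref{thm-finite} and
\ref{thm-global}. In section three the same convergence theorem gives
Theorem~\ref{thm-asymp}.

We end the introduction with some definitions. Let $B_R(x)$ be the open ball with
centre $x$ and radius $R$, let $B_R=B_R(0)$, and let $\omega_n$ be the area of
$\partial B_1$. Integrals without a domain are over $\R^n$. For $0<T\le\infty$, a
\emph{solution} of \eqref{IVP} is a positive classical solution $u$ of
\eqref{eqn} in $\R^n\times(0,T)$ such that $u(\cdot,t)\to u_0$ in
$L^1_{loc}(\R^n)$ as $t\to0$. We set $u(\cdot,0)=u_0$.

Equation \eqref{eqn} is uniformly parabolic as long as $u$ stays between two
positive constants. We use two standard facts from the theory of such equations
(Chapters III--V of \cite{LSU}).
\begin{itemize}
\item[(F1)] If $u_0$ is smooth, positive, and constant outside a compact set,
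then \eqref{IVP} has a solution with $T=\infty$, and $\min u_0\le u\le\max u_0$.
\item[(F2)] Solutions are smooth for $t>0$. If a sequence of solutions is bounded
between two positive constants on each compact subset of $\R^n\times(0,T)$, then
a subsequence converges in $C^\infty_{loc}(\R^n\times(0,T))$.
\end{itemize}
We also use Kato's inequality \cite{K}: if $w\in C^2(\R^n)$ and
$0\le\xi\in C_0^\infty(\R^n)$, then
$\int_{\{w>0\}}\xi\Delta w\,dx\le\int w_+\Delta\xi\,dx$. Nothing else is quoted,
apart from the inequalities of H\"older, Young and Gronwall.

From now on $n\ge3$, $0<m\le(n-2)/n$, and \eqref{p-cond} holds. We write
$\mu=1/(1-m)$, and $C$ denotes constants that depend only on $n$ and $m$.

\section{Existence of global solutions}

In this section we prove Theorems~\ref{thm-finite} and \ref{thm-global}. We begin
with two test functions. Fix $\eta\in C_0^\infty(B_2)$ with $0\le\eta\le1$ and
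$\eta=1$ in $B_1$, and fix an integer $l\ge2\mu$. Let
\[
\zeta_R(x)=\eta(x/R)^l,\qquad\Phi(x)=(1+|x|^2)^{-\frac{n-2}{2}},\qquad
\xi_R=\Phi\zeta_R.
\]
Since $l-2\ge ml$,
\begin{equation}\label{zeta}
R|\nabla\zeta_R|+R^2|\Delta\zeta_R|\le C\zeta_R^m\quad\forall R>0.
\end{equation}
Let $R\ge1$. The derivatives of $\zeta_R$ are supported in $R\le|x|\le2R$, where
$\Phi$ is comparable to $R^{2-n}$ and $|\nabla\Phi|\le CR^{1-n}$. Moreover
$\Delta\Phi=-n(n-2)(1+|x|^2)^{-\frac{n+2}{2}}<0$. Hence
\begin{equation}\label{xi}
\Delta\xi_R\le2\nabla\Phi\cdot\nabla\zeta_R+\Phi\Delta\zeta_R
\le CR^{m(n-2)-n}\xi_R^m\quad\forall R\ge1.
\end{equation}

\begin{lem}\label{lem-L1}
There is a constant $C_0=C_0(n,m)>0$ such that the following holds. Let $u$,
$\widetilde u$ be solutions of \eqref{IVP} with initial values $u_0$,
$\widetilde u_0$, and let $0\le s\le t<T$. Then for $R>0$,
\begin{equation}\label{mass}
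\left|\Bigl(\int u(x,t)\zeta_R\,dx\Bigr)^{1-m}
-\Bigl(\int u(x,s)\zeta_R\,dx\Bigr)^{1-m}\right|\le C_0R^{n(1-m)-2}(t-s),
\end{equation}
and for $R\ge1$,
\begin{equation}\label{stab}
\Bigl(\int(u-\widetilde u)_+(x,t)\xi_R\,dx\Bigr)^{1-m}
\le\Bigl(\int(u_0-\widetilde u_0)_+\xi_R\,dx\Bigr)^{1-m}+C_0R^{-2m}t.
\end{equation}
\end{lem}

\begin{proof}
The functions $Y(t)=\int u\zeta_R\,dx$ and $X(t)=\int(u-\widetilde u)_+\xi_R\,dx$
are continuous on $[0,T)$ and locally Lipschitz on $(0,T)$. H\"older's inequality
gives $\int f^m\,dx\le CR^{n(1-m)}(\int f\,dx)^m$ for $f\ge0$ supported in
$B_{2R}$. So by \eqref{zeta},
\[
|Y'|=\frac{n-1}{m}\Bigl|\int u^m\Delta\zeta_R\,dx\Bigr|
\le CR^{-2}\int(u\zeta_R)^m\,dx\le CR^{n(1-m)-2}Y^m,
\]
and \eqref{mass} follows. By Kato's inequality, \eqref{xi}, and
$(a^m-b^m)_+\le(a-b)_+^m$, we have for almost every $t$
\begin{align*}
X'&=\frac{n-1}{m}\int_{\{u>\widetilde u\}}\xi_R\Delta(u^m-\widetilde u^m)\,dx
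\le\frac{n-1}{m}\int(u^m-\widetilde u^m)_+\Delta\xi_R\,dx\\
&\le CR^{m(n-2)-n}\int\bigl((u-\widetilde u)_+\xi_R\bigr)^m\,dx\le CR^{-2m}X^m.
\end{align*}
Thus $\frac{d}{dt}(X+\eps)^{1-m}\le CR^{-2m}$ for every $\eps>0$. Integrating and
letting $\eps\to0$ we get \eqref{stab}.
\end{proof}

\begin{cor}\label{cor-comp}
If $u$, $\widetilde u$ are solutions of \eqref{IVP} with $u_0\le\widetilde u_0$,
then $u\le\widetilde u$. In particular \eqref{IVP} has at most one solution. For
every solution, $t^{-\mu}u(x,t)$ is nonincreasing in $t$, that is, \eqref{AB}
holds.
\end{cor}

\begin{proof}
For the comparison let $R\to\infty$ in \eqref{stab}. For $\lambda>1$ the function
$\lambda^{-\mu}u(x,\lambda t)$ is a solution in $\R^n\times(0,T/\lambda)$ with
initial value $\lambda^{-\mu}u_0\le u_0$. Hence
$\lambda^{-\mu}u(x,\lambda t)\le u(x,t)$.
\end{proof}

The next two lemmas come from the mean value formula. If $w\in C^2(\R^n)$,
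$x\in\R^n$, and $S(r)$ is the average of $w$ over $\partial B_r(x)$, then
\begin{equation}\label{mean}
S(0)=w(x),\qquad S'(r)=\frac{1}{\omega_nr^{n-1}}\int_{B_r(x)}\Delta w\,dy.
\end{equation}

\begin{lem}\label{lem-upper}
There is an integer $N=N(n,m,p)$ such that the following holds. Let $u$ be a
solution of \eqref{IVP} with $u_0\in L^p_{loc}(\R^n)$, and let $R>0$ and
$0<t_1<t_2<T$. Then $u\le M$ in $B_R\times[t_1,t_2]$, where $M$ depends only on
$n$, $m$, $p$, $R$, $t_1$, $t_2$ and an upper bound for
$\|u_0\|_{L^p(B_{R+2N})}$.
\end{lem}

\begin{proof}
Let $G(x)=|x|^{2-n}$ for $|x|<2$ and $G(x)=0$ otherwise. We claim that for
$0\le s<s+h<T$,
\begin{equation}\label{pointwise}
h\,u^m(\cdot,s+h)\le C\bigl(h^\mu+G*u(\cdot,s)\bigr)\quad\mbox{a.e. in }\R^n.
\end{equation}
Since $G*u(\cdot,s)\to G*u_0$ in $L^1_{loc}(\R^n)$ as $s\to0$, it suffices to
treat $s>0$. Fix $x$, and put $g=(G*u(\cdot,s))(x)$ and
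$w=\int_s^{s+h}u^m(\cdot,\tau)\,d\tau$. By Corollary~\ref{cor-comp},
$u(x,\tau)\ge2^{-\mu}u(x,s+h)$ for $s+h/2\le\tau\le s+h$. Hence
\[
h\,u^m(x,s+h)\le Cw(x).
\]
Next, $\Delta w=\frac{m}{n-1}(u(\cdot,s+h)-u(\cdot,s))\ge-u(\cdot,s)$.
Integrating \eqref{mean} and using Fubini's theorem, we get $w(x)\le S(r)+Cg$ for
$0<r\le1$. Averaging in $r$,
\[
w(x)\le C\int_{B_1(x)}w\,dy+Cg.
\]
Finally, \eqref{mass} with $R=1$ and the origin moved to $x$ gives
$\int_{B_1(x)}u(y,\tau)\,dy\le C(g+h^\mu)$ for $s\le\tau\le s+h$. By H\"older's
inequality and $h\le(g+h^\mu)^{1-m}$,
\[
\int_{B_1(x)}w\,dy\le Ch(g+h^\mu)^m\le C(g+h^\mu).
\]
The last three displays prove \eqref{pointwise}.

By \eqref{p-cond} we can choose $N$ with $(1-m+m/N)/p<2/n$. Let $p_j=Np/(N-j)$
for $0\le j\le N$, so that $p_0=p$ and $p_N=\infty$. For $j<N$,
\[
\sigma_j:=\frac1{p_j}-\frac{m}{p_{j+1}}=\frac{(1-m)(N-j)+m}{Np}
\in\Bigl(0,\frac2n\Bigr).
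\]
Therefore $G\in L^{1/(1-\sigma_j)}(\R^n)$. By Young's inequality, convolution
with $G$ is bounded from $L^{p_j}(B_{\rho+2})$ to $L^{p_{j+1}/m}(B_\rho)$ for
every $\rho>0$. Let $t\in[t_1,t_2]$ and
\[
a_j=\|u(\cdot,jt/N)\|_{L^{p_j}(B_{R+2(N-j)})}.
\]
Then \eqref{pointwise} with $h=t/N$ and $s=jh$ gives $a_{j+1}^m\le K(1+a_j)$ for
$0\le j<N$, where $K=K(n,m,p,R,t_1,t_2)$. Since $a_0=\|u_0\|_{L^p(B_{R+2N})}$ and
$a_N=\sup_{B_R}u(\cdot,t)$, the lemma is proved.
\end{proof}

\begin{lem}\label{lem-lower}
Let $u$ be a solution of \eqref{IVP}, let $0<t<T$, and suppose that
$u(\cdot,t)\le M$ in $B_{3R}$. Then, with $\lambda=\mu M^{1-m}/t$,
\[
\int_{B_R}u(y,t)\,dy\le M^{1-m}|B_{2R}|\,e^{2\lambda R^2/n}\,u^m(x,t)
\quad\forall x\in B_R.
\]
\end{lem}

\begin{proof}
Let $w=u^m(\cdot,t)$ and $x\in B_R$, so that $B_R\subset B_{2R}(x)\subset B_{3R}$.
In $B_{3R}$ we have $u\le M^{1-m}w$, and so $\Delta w\le\mu u/t\le\lambda w$ by
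\eqref{AB}. Put $\overline S(r)=\max_{[0,r]}S$. By \eqref{mean},
$S'(r)\le\lambda r\overline S(r)/n$ for $r\le2R$. Hence
\[
\overline S(r)\le w(x)+\frac\lambda n\int_0^r\rho\,\overline S(\rho)\,d\rho
\quad\forall r\le2R,
\]
and Gronwall's inequality gives $\overline S(2R)\le e^{2\lambda R^2/n}w(x)$. It
remains to note that
$\int_{B_R}u(y,t)\,dy\le M^{1-m}\int_{B_{2R}(x)}w\,dy
\le M^{1-m}|B_{2R}|\,\overline S(2R)$.
\end{proof}

The following convergence theorem gives both the existence and the asymptotic
behaviour.

\begin{thm}\label{thm-conv}
Let $C_1=C_0^\mu$ and $0<T\le\infty$, and suppose that
$0\le u_0\in L^p_{loc}(\R^n)$ satisfies \eqref{mass-cond}. Let $u_k$ be solutions
in $\R^n\times(0,T)$ whose initial values $u_{0,k}$ converge to $u_0$ in
$L^p_{loc}(\R^n)$. Then $u_k$ converges in $C^\infty_{loc}(\R^n\times(0,T))$ to a
solution of \eqref{IVP} with initial value $u_0$.
\end{thm}

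\begin{proof}
Let $0<t_1<t_2<T$. We apply \eqref{stab} to the pairs $(u_j,u_k)$ and
$(u_k,u_j)$. Since $\xi_R=\Phi$ in $B_R$,
\[
\limsup_{j,k\to\infty}\,\sup_{0\le t\le t_2}\int_{B_R}|u_j-u_k|(x,t)\,\Phi\,dx
\le2(C_0R^{-2m}t_2)^\mu\quad\forall R\ge1.
\]
The left side is nondecreasing in $R$, and the right side tends to $0$ as
$R\to\infty$. So the left side vanishes for every $R$. Thus $u_k$ converges in
$C([0,t_2];L^1(B_R))$ for all $R>0$ and $t_2<T$. The limit $u$ belongs to
$C([0,T);L^1_{loc}(\R^n))$ and $u(\cdot,0)=u_0$.

By Lemma~\ref{lem-upper} the $u_k$ are uniformly bounded above on
$B_{3R}\times[t_1,t_2]$ for every $R>0$. By \eqref{mass-cond} there is $R_0>0$
such that
\[
\Bigl(\int_{B_{R_0}}u_0\,dx\Bigr)^{1-m}>C_0R_0^{n(1-m)-2}t_2.
\]
So by \eqref{mass} there is $\delta>0$ such that
$\int_{B_{2R_0}}u_k(x,t)\,dx\ge\delta$ for all $t\le t_2$ and all large $k$.
Lemma~\ref{lem-lower} now bounds the $u_k$ below by a positive constant on
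$B_R\times[t_1,t_2]$ for every $R\ge2R_0$. By (F2) every subsequence has a
further subsequence that converges in $C^\infty_{loc}(\R^n\times(0,T))$,
necessarily to $u$. Hence the whole sequence converges in this sense, and $u$ is
a positive classical solution of \eqref{eqn}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm-finite} and \ref{thm-global}]
Choose $0\le f_k\in C_0^\infty(\R^n)$ with $\|f_k-u_0\|_{L^p(B_k)}\le1/k$. By
(F1) there is a global solution $u_k$ with initial value $f_k+1/k$.
Theorem~\ref{thm-conv}, with $T=\infty$ in the case of Theorem~\ref{thm-global},
gives a smooth solution of \eqref{IVP}. It is unique and satisfies \eqref{AB} by
Corollary~\ref{cor-comp}.
\end{proof}

\section{Asymptotic behaviour of solutions}

In this section we apply Theorem~\ref{thm-conv} to the rescalings of a fixed
solution. Let $A$, $q$, $\alpha$, $\beta$ be as in Theorem~\ref{thm-asymp} and
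put $\psi_0(x)=A|x|^{-q}$. Since $q<n/p<2\mu$, we have
$\psi_0\in L^p_{loc}(\R^n)$ and $\beta>0$. If $u$ is a global solution with
initial value $u_0$ and $\gamma>0$, then, because $q+1/\beta=mq+2$,
\[
u_\gamma(x,t)=\gamma^qu(\gamma x,\gamma^{1/\beta}t)
\]
is a global solution with initial value $u_{0,\gamma}(x)=\gamma^qu_0(\gamma x)$.

\begin{proof}[Proof of Theorem~\ref{thm-asymp}]
The quantity $R^{2\mu-n}\int_{B_R}\psi_0\,dx$ is a positive multiple of
$R^{2\mu-q}$, and so it is unbounded. Theorem~\ref{thm-global} gives a unique
global solution $\psi$ with initial value $\psi_0$. The function $\psi_0$ is
invariant under rotations and under the scaling above. By uniqueness, $\psi$ is
radially symmetric and $\psi_\gamma=\psi$ for all $\gamma>0$. Taking
$\gamma=t^{-\beta}$ we get the self-similar form
$\psi(x,t)=t^{-\alpha}\psi(t^{-\beta}x,1)$.

Given $\eps>0$, choose $R_\eps$ such that $|\overline u_0-\psi_0|\le\eps\psi_0$
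for $|x|\ge R_\eps$. Then $|u_0-\psi_0|\le\eps\psi_0+f_\eps$, where
$f_\eps=|\phi|+|\overline u_0-\psi_0|\chi_{B_{R_\eps}}\in L^p(\R^n)$. After
rescaling,
\[
\|u_{0,\gamma}-\psi_0\|_{L^p(B_R)}
\le\eps\|\psi_0\|_{L^p(B_R)}+\gamma^{q-\frac np}\|f_\eps\|_{L^p(\R^n)}
\quad\forall R>0.
\]
Letting $\gamma\to\infty$ and then $\eps\to0$, we see that
$u_{0,\gamma}\to\psi_0$ in $L^p_{loc}(\R^n)$. In particular
\[
\gamma^{2\mu-n}\int_{B_\gamma}u_0\,dx
=\gamma^{2\mu-q}\int_{B_1}u_{0,\gamma}\,dx\to\infty\quad\mbox{as }\gamma\to\infty.
\]
So Theorem~\ref{thm-global} gives a unique global solution $u$ with initial value
$u_0$. For any sequence $\gamma_k\to\infty$, Theorem~\ref{thm-conv} with
$T=\infty$ shows that $u_{\gamma_k}$ converges in
$C^\infty_{loc}(\R^n\times(0,\infty))$ to a solution with initial value $\psi_0$,
that is, to $\psi$. Since $v(x,t)=u_\gamma(x,1)$ for $\gamma=t^\beta$, the
theorem follows.
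\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-Yamabe}]
The function $u$ solves \eqref{IVP} with $m=(n-2)/(n+2)<(n-2)/n$. By uniqueness
it is the solution in Theorem~\ref{thm-asymp}.
\end{proof}

\begin{thebibliography}{BPQ}

\bibitem[BC]{BC} P.~B\'enilan and M.G.~Crandall, {\em Regularizing effects of
homogeneous evolution equations}, in Contributions to Analysis and Geometry,
Johns Hopkins Univ. Press, Baltimore, 1981, 23--39.

\bibitem[BII]{BII} M.~Bonforte, P.~Ibarrondo and M.~Ispizua, {\em The
Cauchy--Dirichlet problem for singular nonlocal diffusions on bounded domains},
arXiv:2203.12545.

\bibitem[BV1]{BV1} M.~Bonforte and J.L.~V\'azquez, {\em Positivity, local
smoothing, and Harnack inequalities for very fast diffusion equations}, Adv.
Math. 223 (2010), 529--578.

\bibitem[BV2]{BV2} M.~Bonforte and J.L.~V\'azquez, {\em A priori estimates for
fractional nonlinear degenerate diffusion equations on bounded domains}, Arch.
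Ration. Mech. Anal. 218 (2015), 317--362.

\bibitem[BPQ]{BPQ} M.-E.-M.~Boudaoud, A.~de Pablo and F.~Quir\'os, {\em
Fractional very fast diffusion equations in Lebesgue spaces: well-posedness and
smoothing effects}, arXiv:2609.12703.

\bibitem[DK]{DK} P.~Daskalopoulos and C.E.~Kenig, {\em Degenerate diffusions:
initial value problems and local regularity theory}, EMS Tracts in Mathematics 1,
European Mathematical Society, 2007.

\bibitem[HP]{HP} M.A.~Herrero and M.~Pierre, {\em The Cauchy problem for
$u_t=\Delta u^m$ when $0<m<1$}, Trans. Amer. Math. Soc. 291 (1985), 145--158.

\bibitem[Hs]{Hs} S.Y.~Hsu, {\em Existence and asymptotic behaviour of solutions
of the very fast diffusion equation}, arXiv:1109.3618 (2011).

\bibitem[Hu]{Hu} K.M.~Hui, {\em Singular limit of solutions of the very fast
diffusion equation}, Nonlinear Anal. 68 (2008), 1120--1147.

\bibitem[HK]{HK} K.M.~Hui and S.~Kim, {\em Asymptotic large time behavior of
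singular solutions of the fast diffusion equation}, arXiv:1508.01980.

\bibitem[IL]{IL} R.G.~Iagar and Ph.~Lauren\c{c}ot, {\em Optimal extinction rates
for the fast diffusion equation with strong absorption}, arXiv:1711.07237.

\bibitem[K]{K} T.~Kato, {\em Schr\"odinger operators with singular potentials},
Israel J. Math. 13 (1972), 135--148.

\bibitem[LSU]{LSU} O.A.~Ladyzhenskaya, V.A.~Solonnikov and N.N.~Ural'ceva, {\em
Linear and quasilinear equations of parabolic type}, Transl. Math. Monogr. 23,
Amer. Math. Soc., Providence, 1968.

\bibitem[PS]{PS} M.~del Pino and M.~S\'aez, {\em On the extinction profile for
solutions of $u_t=\Delta u^{(N-2)/(N+2)}$}, Indiana Univ. Math. J. 50 (2001),
611--628.

\bibitem[V]{V} J.L.~V\'azquez, {\em Smoothing and decay estimates for nonlinear
diffusion equations}, Oxford Lecture Series in Mathematics and its Applications
33, Oxford University Press, 2006.

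\end{thebibliography}
\end{document}
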